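\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{\mathbf r}
\newcommand{\pp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\LL}{\mathbf L}

\begin{document}

\title{Raman scattering by precessing electron orbits in metal nanocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electronic Raman band of silver nanocrystals has a frequency proportional
to the inverse radius $1/R$, but lies far below the transitions between shells.
A band with these properties is derived from the Coulomb-screened kinetic
equation, exactly in the limit of small cluster deformation, Fermi-surface
warping and diffuse scattering. It is due to the slow motion of the orbit
planes, and carries one third of the weight of a quadrupolar Raman vertex. For
a spheroid of deformation $\delta$, its mean frequency lies between $1.70$ and
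$1.83\,|\delta|v_F/R$. Warping produces the band even in a perfect sphere. For
silver, a rough estimate from the bulk Fermi surface gives about 75 for the
ratio of electronic to vibrational frequencies, against 90 measured.
\end{abstract}

\maketitle

Metal nanocrystals embedded in a dielectric scatter light through their
conduction electrons as well as through their vibrations. For silver in silica,
Portales \emph{et al.}\ found a broad Raman band near 1000 cm$^{-1}$
\cite{Por01}. For three cluster sizes, the frequency $\omega_e$ of its maximum
was about 90 times the frequency $\omega_v$ of the quadrupolar vibration, and
hence proportional to $1/R$. The coefficient remained unexplained. The
transitions between spherical shells that they considered are about nine times
too high, and they could not decide between single electron-hole ($e$-$h$)
pairs and the collective $M1$ (scissors) mode of a deformed cluster. Later
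experiments supported scattering by single-particle excitations \cite{Car15}.

On the theoretical side, Raman scattering by $e$-$h$ pairs is well understood
in bulk metals \cite{Zaw90,Dev07}. The scissors mode of ellipsoidal clusters
has an energy proportional to the deformation and to $1/R$ \cite{Lip89,Nes99}.
The effects of triaxiality and ionic structure were computed for up to 16 atoms
\cite{Rei02}. The closest work is that of Nesterenko \emph{et al.}\
\cite{Nes03}, who related the silver band to quadrupolar transitions inside a
shell split by deformation, and computed two-photon spectra for jellium
Na$_{15}^+$ and Na$_{118}$. For large systems, the Vlasov equation was solved in
action-angle variables in spherical and spheroidal cavities, the interaction
being left as an integral equation \cite{Abr02,Del00}.

In this report, the Raman response at frequencies far below $v_F/R$ is obtained
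for any smooth, nearly spherical cluster shape and Fermi surface, with diffuse
scattering and Coulomb screening. The screening operator is diagonalized
exactly. This gives the weight of the band, and two-sided bounds on the
coefficient of the $1/R$ law. To my knowledge these results are new. They are
derived first, and the approximate comparison with silver is made afterwards.

The cluster is bounded by $|\rr|=R[1+u(\hat\rr)]$, and the Fermi surface is
$|\pp|=p_F[1+w(\hat\pp)]$. The functions $u$ and $w$ are small and smooth, and
$w$ is even. The velocity $\vv$ is normal to the Fermi surface, and its modulus
is $v_F$ up to first-order terms. At the boundary an electron is re-emitted
diffusely with a small probability $q$, and is otherwise reflected with its
tangential momentum conserved \cite{Fuc38}. Bulk collisions, exchange and shell
oscillations are neglected. This is the usual semiclassical model for an
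ensemble of clusters much larger than the Fermi wavelength and smaller than the
mean free path. Units with $R=p_F=v_F=1$ are used, so that angular frequencies
are in units of $v_F/R$. The scalar product $\la f,g\ra$ is the average of
$f^*g$ over the cluster and the Fermi surface, with weight $d^3r\,dS_p/|\vv|$.
The density of states of the cluster is $N$.

The incident and scattered fields shift the electron energy by
$\gamma(\rr,\pp)e^{zt}$, with ${\rm Re}\,z>0$ \cite{Dev07}. The Raman vertex
$\gamma$, which includes the plasmon enhancement, may be any real bounded
function that is even in $\pp$. Let $\phi$ be the induced Coulomb energy, and
write the change of occupation as $\delta(E-E_F)(g-\gamma-\phi)$. Poisson's
equation reads $\phi=VP(g-\gamma-\phi)$. Here $P$ is the Fermi-surface average at
fixed $\rr$, and $V$ is the Coulomb kernel times the density of states per
volume, a bounded positive operator. Thus $\phi=WP(g-\gamma)$ with
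$W=V/(1+V)$. With $Q=1-WP$, the kinetic equation and the Raman susceptibility
are
\begin{equation}
zQ(g-\gamma)+\vv\cdot\nabla_{\rr}g=0,\qquad
\chi(z)=N\la\gamma,Q(\gamma-g)\ra .
\label{kin}
\end{equation}
The reduced Raman intensity is proportional to
$\chi''(\omega)={\rm Im}\,\chi(0^+-i\omega)$. Independent electrons correspond to
$W=0$. Full screening, $W\to1$, is reached when $R$ is much larger than the
Thomas-Fermi length, as it is in the experiments.

For $u=w=q=0$, the angular momentum $\LL=\rr\times\pp=b\,\nn$ is conserved. An
orbit lies in the plane normal to the unit vector $\nn$, and consists of chords
of length $2c$, with $c=\sqrt{1-b^2}$. The vector $\nn$ is uniformly
distributed, and $b$ has the distribution $3bc\,db$. Let $\Pi$ be the average at
fixed $\LL$, and put $s=\Pi Q\gamma$ and $M=\Pi Q\Pi$. For a function $f$ on the
unit sphere, let ${\cal F}f(\nn)$ be its mean on the great circle normal to
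$\nn$. This is the Funk transform, and ${\cal F}Y_{jm}=P_j(0)Y_{jm}$, where $P_j$
is the Legendre polynomial. With $\nabla$ the gradient on the unit sphere, two
operators are defined on functions $\psi(b,\nn)$:
\begin{align}
D\psi&=\frac1b\,(\nn\times\nabla h)\cdot\nabla\psi,\qquad h={\cal F}(u+w),
\label{D}\\
C\psi&=\frac1{2c}\Big[\psi-{\cal F}^2\!\int_0^1\psi\;2c'\,dc'\Big].
\label{C}
\end{align}
The operator $D$ makes $\nn$ precess along the level lines of $h$. Note that
$2h$ is the relative change in the product of two central cross sections, that
of the cluster and that of the Fermi surface.

The main result is the following. Replace $u,w,q$ by
$\epsilon u,\epsilon w,\epsilon q$, and let $\epsilon\to0$. For every $\zeta$
with ${\rm Re}\,\zeta>0$, $\chi(\epsilon\zeta)$ then tends to the real constant
$N[\la\gamma,Q\gamma\ra-\la s,M^{-1}s\ra]$ plus
\begin{equation}
\chi_s(\zeta)=N\Big[\la s,M^{-1}s\ra
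-\zeta\,\la s,(\zeta M+D+qC)^{-1}s\ra\Big].
\label{main}
\end{equation}
After an arbitrarily narrow Lorentzian smoothing on the scale $\epsilon v_F/R$,
the spectrum therefore converges to that of $\chi_s$, which will be called the
soft band. At fixed shape and full screening, both its position and its width
are proportional to $1/R$.

Equation (\ref{main}) is derived by averaging. The Funk transform is known to
govern the averaged geodesics of a deformed sphere \cite{Sin10}, and that idea
is extended here to the interacting electrons inside the cluster. Flights and
reflections conserve the equilibrium measure, so
${\rm Re}\la g,\vv\cdot\nabla_{\rr}g\ra\ge0$. As $Q\ge(1+\|V\|)^{-1}$,
Eq.~(\ref{kin}) has a unique solution, and its scalar product with $g$ gives
\begin{equation}
\|Q^{1/2}g\|\le\frac{|\zeta|}{{\rm Re}\,\zeta}\,\|Q^{1/2}\gamma\| .
\end{equation}
Hence $g$ is bounded and $\|\vv\cdot\nabla_{\rr}g\|=O(\epsilon)$. The deformed
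and spherical phase spaces are identified by radial rescaling of $\rr$ and
$\pp$. Every sequence $\epsilon\to0$ then has a subsequence along which $g$
converges weakly, to a limit $G$. For a smooth test function $\psi$, integration
by parts gives
\begin{equation}
\epsilon\zeta\la\psi,Q(g-\gamma)\ra=\la\vv\cdot\nabla_{\rr}\psi,g\ra
+\oint\big[\psi'-\psi+\epsilon q(\bar\psi-\psi')\big]^*g\,d\sigma .
\label{weak}
\end{equation}
Here $d\sigma$ is the flux measure of the arriving electrons, $\psi'$ is the
value after specular reflection, and $\bar\psi$ is the flux average over the
departing directions.

The surface integral is handled as follows. The phase-space measure is
$d\sigma\,dt$, where $t$ runs over the duration $T$ of a chord. For a bounded
boundary function $a$, extended as a constant along the chords, the bound on
$\vv\cdot\nabla_{\rr}g$ gives $\oint a^*g\,d\sigma=\la a/T,g\ra+O(\epsilon)$.
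Since $T$ exceeds a fixed multiple of the normal velocity, $1/T$ is square
integrable, with a uniformly small contribution from grazing chords. The
surface integral therefore tends to $\la a/2c,G\ra$.

At order zero, Eq.~(\ref{weak}) says that $G$ is constant along chords and
unchanged by specular reflection. Each reflection turns the chord by
$2\arccos b$, which is an irrational multiple of $\pi$ for almost all $b$. Hence
$G$ depends only on $\LL$. Now take $\psi=\psi(\rr\times\pp)$, with compact
support in $0<b<1$. To first order, the normals to the Fermi surface and to the
boundary are $\hat\pp-\epsilon\nabla w$ and $\hat\rr-\epsilon\nabla u$. During a
flight and at a reflection, respectively,
\begin{equation}
\dot\LL=\vv\times\pp=\epsilon\,\hat\pp\times\nabla w+O(\epsilon^2),\qquad
\Delta\LL=2c\,\epsilon\,\hat\rr\times\nabla u+O(\epsilon^2).
\end{equation}
Reflections occur at the rate $1/2c$. At fixed $\LL$, both $\hat\pp$ and the
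point of impact are uniform on the great circle normal to $\nn$. The operator
$\hat\rr\times\nabla$ generates rotations, so it commutes with ${\cal F}$. The
mean torque is thus $\epsilon\,\nn\times\nabla h$, which gives Eq.~(\ref{D}).
The electrons leaving the point $\hat\rr$ have the distribution $2c\,dc$, with
$\nn$ uniform on the great circle normal to $\hat\rr$. So
$\bar\psi={\cal F}\int\psi\,2c\,dc$, and the average over the point of impact
supplies the second ${\cal F}$ of Eq.~(\ref{C}). After division by $\epsilon$,
Eq.~(\ref{weak}) tends to
\begin{equation}
\zeta\la\psi,MG-s\ra=\la(D-qC)\psi,G\ra .
\end{equation}
As $D$ is antisymmetric and $C$ is symmetric and nonnegative, this is the weak
form of $(\zeta M+D+qC)G=\zeta s$.

This equation has only one solution. Indeed, $D-q/2c$ generates a damped
precession that preserves the test functions, so these form a core for it. The
other terms are bounded, and the real part of the whole operator is at least
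$M\,{\rm Re}\,\zeta$. The operator and its adjoint are therefore invertible. All
subsequences have the same limit $G$, and
$\chi\to N[\la\gamma,Q\gamma\ra-\la s,G\ra]$. This proves Eq.~(\ref{main}).

The screening is now made explicit. Since $0\le W\le1$, one has $1-K\le M\le1$
with $K=\Pi P\Pi$, and $M=1-K$ at full screening. At a point $\rr$, an electron
moving at an angle $\arccos\tau$ from $\hat\rr$ has $b=r\sqrt{1-\tau^2}$. Along a
chord, $r^2=b^2+c^2\tau^2$. In both cases $\tau$ is uniform, so that
\begin{align}
P[f(b^2)Y_{jm}(\nn)]&=P_j(0)\,Y_{jm}(\hat\rr)
\int_0^1 f\big(r^2(1-\tau^2)\big)\,d\tau,\\
\Pi[f(r^2)Y_{jm}(\hat\rr)]&=P_j(0)\,Y_{jm}(\nn)
\int_0^1 f\big(b^2(1-\tau^2)+\tau^2\big)\,d\tau .
\end{align}
As for the x-ray transform \cite{Maa87}, polynomials are preserved. Each
integral multiplies the leading coefficient of a polynomial of degree $k$ by
$\int_0^1(1-\tau^2)^kd\tau$. Being triangular and symmetric, $K$ is diagonal in
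the orthogonal polynomials of the weight $3c^2dc$. Its eigenfunctions are
$Y_{jm}(\nn)P_{2k+1}(c)/c$, and its eigenvalues are
\begin{equation}
K_{jk}=P_j(0)^2\left[\frac{(2k)!!}{(2k+1)!!}\right]^2,\qquad k=0,1,2,\dots
\label{eig}
\end{equation}
The sector $j=0$ is decoupled and does not precess, and it is left aside from
here on. In all the others,
\begin{equation}
\tfrac34\le M\le1,\qquad M=1\ \ \text{for odd }j,
\label{M}
\end{equation}
however strong the Coulomb interaction is. In particular, the limit $W\to1$ can
be taken in Eq.~(\ref{main}).

The weight $(2/\pi)\int_0^\infty\chi''d\omega/\omega$ of the soft band is
$N\la s,M^{-1}s\ra$, out of a total $N\la\gamma,Q\gamma\ra$. Both figures
include any part that stays at zero frequency. Consider a band-structure vertex
$\gamma=\sum_j\gamma_j(\hat\pp)$, expanded in harmonics of even degree. The
constant term does not scatter and is dropped. Then
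$s=\sum_jP_j(0)\gamma_j(\nn)$ contains only $k=0$, and at full screening
\begin{equation}
\la s,M^{-1}s\ra=\sum_{j\ge2}\frac{P_j(0)^2}{1-P_j(0)^2}\|\gamma_j\|^2
=\tfrac13\|\gamma_2\|^2+\tfrac9{55}\|\gamma_4\|^2
+\tfrac{25}{231}\|\gamma_6\|^2+\dots
\label{weight}
\end{equation}
The weight does not vanish with the deformation. For a quadrupolar vertex,
screening raises it from one quarter of the total to one third.

The frequency of the band is studied next, for a specular surface ($q=0$). Put
$H=iD$ and $y=M^{-1}s$. Both $s$ and $h$ are even in $\nn$, so $D$ exchanges even
and odd functions. By Eq.~(\ref{M}), the odd part of $G$ is
$-DG_{\rm even}/\zeta$, and therefore $(M+H^2/\zeta^2)G_{\rm even}=s$. For real
$\zeta>0$, completing the square gives
\begin{equation}
\chi_s(\zeta)=N\min_\psi\Big[\la y-\psi,M(y-\psi)\ra
+\zeta^{-2}\|H\psi\|^2\Big].
\label{var}
\end{equation}
At fixed $y$ this increases with $M$, a property familiar from the theory of
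operator means \cite{Kub80}. If $M$ is replaced by a number $\mu$, the minimum
is $\la y,\mu H^2(H^2+\mu\zeta^2)^{-1}y\ra$. The Kramers-Kronig relation gives
$\int_0^\infty\chi_s\,d\zeta=\int_0^\infty\chi_s''\,d\omega$. With $\mu=3/4$ and
$\mu=1$, one obtains for every shape, warping and vertex
\begin{equation}
\frac{\sqrt3}{2}\,\la y,|H|y\ra\;\le\;
\frac{2}{\pi N}\int_0^\infty\chi_s''\,d\omega\;\le\;\la y,|H|y\ra .
\label{bound}
\end{equation}
The interaction thus cannot push the soft band toward the plasmon frequencies.
Its integrated intensity is within 14\% of that of independent $e$-$h$ pairs
with the vertex $y$.

Without screening, the whole line shape follows by quadrature. On a closed
level line of $h$, the precession has a frequency $\Omega/b$, where $\Omega$
depends only on the line. Let $s_m$ be the Fourier coefficients of $s$ over one
period. For a band-structure vertex they do not depend on $b$. Integrating
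$\pi N\omega|s_m|^2\delta(\omega-m\Omega/b)$ over $3bc\,db$ gives
\begin{equation}
\chi_s''(\omega)=\pi N\sum_{m\ge1}\int\frac{d^2n}{4\pi}\,|s_m|^2\,
\Lambda\!\left(\frac{m\Omega}{\omega}\right),\qquad
\Lambda(b)=3b^2\sqrt{1-b^2},
\label{shape}
\end{equation}
with $\Lambda=0$ for $b>1$. Each harmonic gives a broad line with its maximum at
$\sqrt{3/2}\,m\Omega$ and a tail in $\omega^{-2}$. The band is broad although
no orbit is damped.

These results are now applied to a spheroid,
$u=\delta(\hat r_z^2-\frac13)$, with $w=0$ and a quadrupolar vertex
$\gamma_2(\hat\pp)$. Here $h=-\delta n_z^2/2$ up to a constant, so
$\Omega=|\delta|x$ with $x=|n_z|$. The azimuthal number $m$ is conserved. The
component $m=0$ stays at zero frequency, and $|m|=1$ is the scissors channel.
For $|m|=1$ and $2$, the distributions of $x$ given by $|Y_{2m}|^2$ are
$\rho_1=\frac{15}2x^2(1-x^2)$ and $\rho_2=\frac{15}8(1-x^2)^2$. For randomly
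oriented clusters each carries $2/5$ of $\|s\|^2=\|\gamma\|^2/4$. With
$\xi=\omega R/|\delta|v_F$, Eq.~(\ref{shape}) becomes
$\chi_s''=\pi N\|\gamma\|^2(F_1+F_2)/20$, where
$F_m=\int_0^1\rho_m\Lambda(mx/\xi)\,dx$. The moments of $\Lambda$ of orders 0, 2
and 4 are $3\pi/16$, $3\pi/32$ and $15\pi/256$. With $A=45\pi/256$, they give
\begin{equation}
F_1=A\big(4\xi^3-\tfrac52\xi^5\big)\ \ (\xi\le1),\qquad
F_2=A\big(\xi-\tfrac14\xi^3+\tfrac5{256}\xi^5\big)\ \ (\xi\le2).
\end{equation}
On $\xi\le1$, the sum reaches its maximum $1.254$ at
$\xi^2=16(18+\sqrt{451})/635$. This is the absolute maximum. For $\xi\ge1$,
$F_1$ is concave in $\xi^{-2}$, and lies below its tangent $A(5+\xi^{-2})/4$ at
$\xi=1$. The sum of this tangent and $F_2$ decreases on $[1,2]$. For $\xi\ge2$,
the inequality $\Lambda\le3b^2$ gives $F_1+F_2\le3/\xi^2$. The unscreened maximum
is therefore
\begin{equation}
\omega_e=0.994\,|\delta|\,v_F/R,\qquad
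\chi_s''(\omega_e)=0.197\,N\|\gamma\|^2 .
\label{peak}
\end{equation}

With screening, the maximum has not been found in closed form, but the mean
frequency
$\bar\omega=\int\chi_s''d\omega\big/\!\int\chi_s''d\omega/\omega$, taken over
$\omega>0$, is closely bracketed. Fix $m=1$ or $2$, and let ${\rm E}$ be the
average over $\rho_m\,dx$ and $3bc\,db$. The orbit frequency is
$\nu=m|\delta|x/b$. Since ${\rm E}(mx)=5/8$ for both values of $m$, and
${\rm E}(1/b)=3\pi/4$, its mean is $\omega_0=15\pi|\delta|/32$. At full
screening $My=\frac34y$, and Eq.~(\ref{bound}) gives
$\bar\omega\ge2\omega_0/\sqrt3$. For an upper bound, insert
$M\le1-\frac14|y\ra\la y|/\|y\|^2$ into Eq.~(\ref{var}). Inversion of this
rank-one perturbation gives
\begin{equation}
\frac{\chi_s}{N\|y\|^2}\le\frac{3X}{3+X}\le X-\frac{X^2}4,\qquad
X={\rm E}\,\frac{\nu^2}{\nu^2+\zeta^2}.
\end{equation}
With $\nu'$ an independent copy of $\nu$, the Schwarz inequality gives
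$(2/\pi)\int_0^\infty X^2d\zeta={\rm E}[\nu\nu'/(\nu+\nu')]
\ge({\rm E}\sqrt\nu)^4/2\omega_0$. Hence
$\bar\omega\le\frac43[\omega_0-({\rm E}\sqrt\nu)^4/8\omega_0]$. Finally,
${\rm E}\,b^{-1/2}=\frac32B(\frac34,\frac32)=1.4378$, with $B$ the beta function,
and ${\rm E}\sqrt{mx}=60/77$ or $40\sqrt2/77$. Thus
${\rm E}\sqrt\nu\ge1.056\,|\delta|^{1/2}$, and for any mixture of the two
channels
\begin{equation}
1.70\,|\delta|\,\frac{v_F}{R}\;\le\;\bar\omega\;\le\;
1.83\,|\delta|\,\frac{v_F}{R}.
\label{mean}
\end{equation}

Diffuse scattering alone ($h=0$) gives a different band. Equation (\ref{main})
is then a positive superposition of relaxations $\Gamma/(\Gamma+\zeta)$, with
mean rate $q\la y,Cy\ra/\la y,My\ra$. For a band-structure vertex at full
screening, each harmonic contributes the same factor $1-P_j(0)^2$ to the
numerator and the denominator. The mean of $1/2c$ is $3/4$, so the mean rate is
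exactly $3qv_F/4R$. This band also obeys the $1/R$ law, but $\omega\chi_s''$
never decreases. A tail falling faster than $1/\omega$, after correction for the
plasmon enhancement, thus distinguishes precession from pure relaxation.

The comparison with silver can only be an estimate. In angular frequency,
$\omega_v=0.85\pi v_t/R$ \cite{Por01}. With the transverse sound velocity
$v_t=1660$ m/s and $v_F=1.39\times10^6$ m/s, the measured ratio of 90 means
$\omega_e=0.29\,v_F/R$. By Eq.~(\ref{peak}), shape alone would require
$|\delta|\approx0.3$, with the same value in the three samples.

Warping, on the other hand, is the same in all samples. The Fermi radii of
silver along [100] and [110] are about $1.05$ and $0.96$ times the free-electron
radius \cite{Hal69}. A simple surface that bulges along both [100] and [111], as
that of silver does, is $w=\eta Z$, where
\begin{equation}
Z=1-\tfrac{21}2\big(\hat p_x^2\hat p_y^2+\hat p_y^2\hat p_z^2
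+\hat p_z^2\hat p_x^2\big)+\tfrac{231}2\,\hat p_x^2\hat p_y^2\hat p_z^2
\end{equation}
is the cubic harmonic of degree six. The two radii give $\eta\approx0.032$, and
$h=-5\eta Z/16$. The area between neighboring level lines is
$(2\pi/\Omega)\,dh$. The mean of $\Omega$ over the sphere is therefore half the
integral over $h$ of the number of level lines. The function $Z$ has 8 maxima
equal to $16/9$, 6 maxima equal to $1$, 12 minima equal to $-13/8$, and 24
saddles equal to $Z_0=16/121$. Hence
\begin{equation}
\overline\Omega=\frac{5\eta}{32}\Big[8\big(\tfrac{16}9-Z_0\big)+6(1-Z_0)
+12\big(Z_0+\tfrac{13}8\big)\Big]\frac{v_F}{R}=6.17\,\eta\,\frac{v_F}{R}.
\end{equation}
The corresponding fundamental line in Eq.~(\ref{shape}) peaks near
$0.24\,v_F/R$, which gives $\omega_e/\omega_v\approx75$. No Raman data enter this
number. Since internal defects randomize $\LL$, the mechanism is also consistent
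with the appearance of the size dependence only after annealing \cite{Por01}.

This agreement should be trusted only in order of magnitude, for three reasons.
First, the necks of the Fermi surface are omitted, and the curvature corrections
of $w$ are not small. Second, the vertex of silver has not been computed. A
traceless symmetric vertex gives a depolarization ratio of $3/4$, and a pure
$M1$ vertex gives no parallel intensity, so the measured $0.65$ calls for a
scalar part. For $q=0$, a rotation-invariant scalar vertex lies in the sector
$j=0$ and gives no soft band, whereas cubic harmonics in the vertex can.

Third, the soft band lies on a rising background. In the ideal unscreened
sphere, the autocorrelation of a quadrupolar vertex is
$\|\gamma\|^2(\frac14+\frac34\cos2\vartheta)$, where $\vartheta$ is the angle
through which $\pp$ has turned. For small $b$, $2\vartheta$ changes by $-4b$
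modulo $2\pi$ in each flight of duration 2. These are the shell transitions
$\Delta\ell=\mp2$, $\Delta n=\pm1$, of frequency $2b$ and weight
$\frac94b\,db$. They give $\chi''\simeq(9\pi/32)N\|\gamma\|^2\omega^2$. This
vanishes under the soft band as $\epsilon\to0$, but at $\omega=0.29$ it is more
than a third of the height in Eq.~(\ref{peak}). Whether the band of silver
appears as a maximum or as a shoulder then depends on the vertex, and on the
fall of the plasmon enhancement with the Stokes shift.

In conclusion, the electronic Raman response of a nearly spherical ballistic
nanocrystal, far below $v_F/R$, is given by Eq.~(\ref{main}). Within the kinetic
model this supplies the coefficient of the $1/R$ law, and explains why it is
small: the band comes from the motion of the orbit planes, which is much slower
than the motion in them. It also answers the question of single or collective
excitations. The scissors channel is one component of an $e$-$h$ continuum, whose
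Coulomb corrections are limited by Eqs.~(\ref{M}) and (\ref{bound}). Shape and
warping enter only through the sum $u+w$, so the band is predicted to persist in
round single crystals. Raman measurements on single-crystal particles of known
aspect ratio would separate the two contributions.

\end{document}
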